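\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Invariant states beyond finite presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
States on an MV-algebra are the probability assignments of \L ukasiewicz logic. By Mundici's Haar theorem, every finitely presented MV-algebra has a state which is invariant under all automorphisms. We determine for how many generators the existence of such a state survives when arbitrary relations are allowed: every two-generated MV-algebra has one, and some three-generated MV-algebra has none. The positive half follows from a rigidity theorem for random walks. If finitely many piecewise-affine homeomorphisms with integer coefficients of a compact subset of the plane, or of a two-dimensional rational polyhedron, are composed at random, then every stationary measure is invariant under each of them. In contrast with the smooth case, no irreducibility or expansion hypothesis is needed.
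\end{abstract}

\keywords{MV-algebra, lattice-ordered abelian group, invariant state, stationary measure, stiffness, entropy.}

\thanks{\emph{2020 Math.~Subj.~Class.}: 06D35; 06F20; 37H15; 37A35.}

\maketitle

\section{Introduction}

A \textsl{unital $\ell$-group} is a pair $(G,u)$, where $G\ne0$ is an abelian group with a translation-invariant lattice order, and $u$ is an element whose multiples are cofinal in $G$. Such pairs occur in at least three guises.

In logic they appear through the interval $\Gamma(G,u)=[0,u]$, which is an MV-algebra. The functor $\Gamma$ is an equivalence onto the nontrivial MV-algebras~\cite{mundici86}, and we consider no others. The $n$-generated MV-algebras are the Lindenbaum algebras of the consistent theories in $n$ variables of infinite-valued \L ukasiewicz logic; the finitely presented ones come from finitely axiomatizable theories.

In geometry, an $n$-generated MV-algebra becomes, once infinitesimals are discarded, an algebra of piecewise-affine functions with integer coefficients on a closed set $X\subseteq[0,1]^n$. Every nonempty closed set occurs, and finite presentations yield rational polyhedra. Automorphisms act on $X$ as homeomorphisms that are, together with their inverses, piecewise-affine with integer coefficients. We refer to~\cite{mundici11} for this dictionary.

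Finally, countable unital $\ell$-groups are the $K_0$-groups of those unital AF $C^*$-algebras whose projections are lattice-ordered up to equivalence~\cite{mundici86}.

A \textsl{state} on $(G,u)$ is an order-preserving group homomorphism $m:G\to\Rbb$ with $m(u)=1$. In the three settings above, it is an average truth value~\cite{mundici95}, a probability measure on $X$, and a tracial state. We call $m$ \textsl{invariant} if $m\circ\sigma=m$ for every $\sigma\in\Aut(G,u)$. Any way of averaging truth values that depends only on the algebra, and not on the choice of variables, must produce an invariant state. So one wants to know when such states exist.

Mundici's Haar theorem~\cite[Theorem~4.1]{mundici08} provides an invariant state, indeed a faithful one, whenever $(G,u)$ is finitely presented. Under the same hypothesis an invariant state is obtained in~\cite{pantiravotti} by averaging over the rational points of $X$, using the fact that automorphisms preserve denominators; for uniqueness on free algebras see~\cite{panti08}, \cite{marra09}. At the other extreme, the countable atomless boolean algebra obviously has no invariant state. Between the two lies the question: \emph{does every finitely generated MV-algebra have an invariant state?} If $X$ contains a rational point, its orbit is finite and the answer is yes. But a closed set may well miss the rational points and have measure zero in every rational subspace, and then the known constructions give nothing. To our knowledge the question has remained open, even for two generators.

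We answer it for every number of generators. By Corollary~\ref{haar} every MV-algebra with at most two generators has an invariant state, and by Theorem~\ref{three} there is one with three generators that has none. Theorem~\ref{thick} adds that, for any $n$, a counterexample must have $X$ of box dimension less than $n$.

The two-generator case rests on our main result, Theorem~\ref{main}, which is dynamical. Let $p$ be a finitely supported probability on a group of homeomorphisms of $X$. A Borel probability $\nu$ on $X$ is \textsl{$p$-stationary} if $\nu=\sum_gp(g)\,g_*\nu$. Stationary measures always exist, and following Furstenberg~\cite{furstenberg} one speaks of \textsl{stiffness} when all of them are invariant under the support of $p$. Theorem~\ref{main} shows that, on closed subsets of two-dimensional rational polyhedra, piecewise-affine homeomorphisms with integer coefficients are always stiff.

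The known stiffness theorems closest to ours concern smooth maps. For large groups of toral automorphisms they are due to Bourgain, Furman, Lindenstrauss and Mozes~\cite{bflm} and to Benoist and Quint~\cite{bq}; see also~\cite{fv}. For diffeomorphisms of surfaces Brown and Rodriguez Hertz~\cite{brh} classify the hyperbolic stationary measures whose stable direction is random. In any dimension Brown, Eskin, Filip and Rodriguez Hertz~\cite{befrh} prove that an ergodic stationary measure is invariant unless some invariant measurable subbundle has negative sum of Lyapunov exponents. That exception is a real one even for area-preserving maps of a surface: let a nonelementary group of projective maps of the circle act on the cotangent bundle, and look at the zero section. Our maps are not differentiable, are defined only on a closed set, and leave no exception.

As in~\cite{brh}, the proof splits according to whether the stable direction is random. If it is not, we count primitive lattice points and find that the walk has too few places to go; this is in the spirit of the entropy and ray criteria of~\cite{kv}, \cite{kaimanovich}. If it is, we compare two independent copies of the walk by the submodularity of entropy, and take a Ces\`aro mean over scales. Submodularity is used in a related way by B\'enard and He~\cite{benardhe} on homogeneous spaces, and averaging entropy over scales is familiar from~\cite{hs}. Beyond elementary properties of entropy, all we take from ergodic theory is the ergodic decomposition and the Oseledets theorem.

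\section{Representations and rank}

Let $X$ be a nonempty closed subset of $[0,1]^n$. We write $M(X)$ for the smallest set of real functions on $X$ that contains $\one$ and the coordinates $x_1,\dots,x_n$, and is closed under $+,-,\vee,\wedge$. A \textsl{$\Zbb$-homeomorphism} of $X$ is a homeomorphism $g$ such that all coordinates of $g$ and of $g^{-1}$ belong to $M(X)$. An \textsl{integer affine map} is a map $y\mapsto Ly+b$ of $\Rbb^n$, where $L$ and $b$ have integer entries. By induction on terms, every $\Zbb$-homeomorphism $g$ is Lipschitz, and $X$ splits into finitely many Borel sets on each of which $g$ agrees with an integer affine map.

Let now $(G,u)$ be finitely generated, and let $a_1,\dots,a_n$ generate the MV-algebra $\Gamma(G,u)$. Then $u,a_1,\dots,a_n$ generate $G$.

\begin{lemma}\label{dictionary}
\begin{itemize}
\item[(i)] The extremal states of $(G,u)$ are the states that preserve the lattice operations. The map $e\mapsto(e(a_1),\dots,e(a_n))$ is a homeomorphism of the space of extremal states onto a nonempty closed set $X\subseteq[0,1]^n$. We write $x\mapsto e_x$ for its inverse.
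\item[(ii)] The formula $m(a)=\int_Xe_x(a)\,d\nu(x)$ is an affine homeomorphism between states $m$ and Borel probabilities $\nu$ on $X$.
\item[(iii)] Every $\sigma\in\Aut(G,u)$ induces a $\Zbb$-homeomorphism $g$ of $X$ by $e_{gx}=e_x\circ\sigma$, and $m\circ\sigma$ corresponds to $g_*\nu$. If $(G,u)=(M(X),\one)$, every $\Zbb$-homeomorphism arises in this way.
\end{itemize}
\end{lemma}
\begin{proof}
For (i) see~\cite[Theorem~12.18]{goodearl}, and for (ii) see~\cite{kroupa} and~\cite[Proposition~1.1]{panti08}. In (iii), the $i$-th coordinate of $g$ is $x\mapsto e_x(\sigma a_i)$, and $\sigma a_i$ is a term in $u,a_1,\dots,a_n$. Conversely, $f\mapsto f\circ g$ is an automorphism of $M(X)$ for every $\Zbb$-homeomorphism~$g$.
\end{proof}

\begin{definition}
The \textsl{rank} of the extremal state $e_x$, or of the point $x$, is the rank of the abelian group $e_x[G]/\Zbb=(\Zbb+\Zbb x_1+\dots+\Zbb x_n)/\Zbb$. We let $A_x$ be the smallest affine subspace of $\Rbb^n$ that contains $x$ and is \textsl{rational}, i.e., defined over $\Qbb$. We let $T_x$ be the linear subspace parallel to $A_x$, with the euclidean norm, and set $\Lambda_x=T_x\cap\Zbb^n$. This is a lattice in $T_x$.
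\end{definition}

The rank of a state does not depend on the choice of generators. If $x$ has rank $r$, the rational affine functions vanishing at $x$ form a space of dimension $n-r$, so $\dim A_x=r$. The map $x\mapsto A_x$ is Borel and takes countably many values. Although $X$ may be totally disconnected, arithmetic supplies a derivative at each of its points.

\begin{lemma}\label{derivative}
Let $g$ be a $\Zbb$-homeomorphism of $X$, let $x\in X$, and let $F$ be an integer affine map with $Fx=gx$. The restriction of $F$ to $A_x$ does not depend on the choice of $F$, and is a bijection onto $A_{gx}$. Its linear part $D_xg:T_x\to T_{gx}$ maps $\Lambda_x$ onto $\Lambda_{gx}$. Moreover $D_x(g'g)=D_{gx}g'\circ D_xg$, and $\sup_x\norm{D_xg}<\infty$.
\end{lemma}
\begin{proof}
Two integer affine maps that agree at $x$ agree on a rational subspace containing $x$, hence on $A_x$. The subspace $F^{-1}[A_{gx}]$ is rational and contains $x$, so $F[A_x]\subseteq A_{gx}$. The chain rule is now clear. Applied to $g$ and $g^{-1}$ it shows that $D_xg$ is invertible, and that both it and its inverse send integer vectors to integer vectors. Finally, finitely many maps $F$ suffice for all $x$.
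\end{proof}

In particular, $\Zbb$-homeomorphisms preserve the rank.

\section{Primitive points in thin rectangles}

A nonzero point of a lattice is \textsl{primitive} if it is not a proper multiple of another lattice point. A rectangle of small area may contain many lattice points, but it cannot contain many primitive ones if it is centered at the origin.

\begin{lemma}\label{primitive}
A compact convex set $K=-K\subset\Rbb^2$ of area $\alpha$ contains at most $2\alpha+2$ primitive points of $\Zbb^2$.
\end{lemma}
\begin{proof}
If these points lie on a line through $0$, there are at most two of them. Otherwise order them cyclically by their arguments, which are distinct. By symmetry, consecutive points form an angle less than $\pi$. With $0$ they span a lattice triangle, of area at least $1/2$. These triangles lie in $K$ and have disjoint interiors.
\end{proof}

\begin{lemma}\label{count}
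Let $x\in X$, let $A$ be a rational affine subspace, and let $g$ range over the $\Zbb$-homeomorphisms of $X$ with $A_{gx}=A$. There is a constant $c=c(x,A)$ with the following properties.
\begin{itemize}
\item[(i)] If $x$ has rank at most $1$, then $gx$ takes at most $c$ values.
\item[(ii)] If $x$ has rank $2$, $v\in T_x$ is a unit vector and $s,t>0$, then under the constraints $\norm{D_xg}\le s$ and $\abs{D_xg\,v}\le t$ the point $gx$ takes at most $c(1+st)^2$ values.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a rational point $y\in A_x$, say $y\in q^{-1}\Zbb^n$. With $F$ as in Lemma~\ref{derivative} we have
\[
gx=Fy+D_xg\,(x-y),\qquad Fy\in q^{-1}\Zbb^n.
\]
Since $gx\in[0,1]^n$, each value of $D_xg$ leaves at most $(q+1)^n$ values for $gx$. So it suffices to count derivatives. In rank at most $1$ there are at most two isomorphisms between the lattices involved, and (i) follows.

In rank $2$, let $\Lambda$ be the lattice of integer vectors parallel to $A$, and let $\ell_1,\ell_2$ be a basis of the dual lattice $\Lambda^*$. The map $D_xg$ is determined by the two functionals $\ell_i\circ D_xg$. They form a basis of $\Lambda_x^*$, and hence are primitive. If $v,v'$ is an orthonormal basis of $T_x$, the $i$-th of them lies in the rectangle
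\[
\bigl\{\ell\in T_x^*:\abs{\ell(v)}\le\norm{\ell_i}t,\ \abs{\ell(v')}\le\norm{\ell_i}s\bigr\},
\]
whose area is $4\norm{\ell_i}^2st$. Apply Lemma~\ref{primitive}, after identifying $\Lambda_x^*$ with $\Zbb^2$.
\end{proof}

\section{Entropy at small scales}

Logarithms are in base $2$, and $H$ is the Shannon entropy. For a bounded random vector $Y$ in $\Rbb^n$ and $k\in\Zbb$ we set $H_k(Y)=H(\floor{2^kY})$, integer parts being taken coordinatewise. A dyadic cube splits into $2^n$ cubes of the next generation, so
\begin{equation}\label{increments}
0\le H_{k+1}(Y)-H_k(Y)\le n.
\end{equation}
Suppose that $Y=f(Z)$, where $Z$ is a bounded random vector in $\Rbb^n$ or $\Rbb^{2n}$, and $f$ is $2^j$-Lipschitz on the range of $Z$ for some $j\in\Zbb$. Knowing $\floor{2^kZ}$ confines $2^{k-j}Y$ to a set of diameter at most $\sqrt{2n}$. Therefore
\begin{equation}\label{lipschitz}
H\bigl(\floor{2^{k-j}Y}\bigm|\floor{2^kZ}\bigr)\le C,
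\end{equation}
where, here and below, $C=n\log(\sqrt{2n}+2)$.

A linear map that stretches one direction and shrinks another may lower $H_k$ considerably. The next lemma shows that two such maps in general position cannot both do so at most scales.

\begin{lemma}\label{two}
Let $Y$ be a bounded random vector with values in a translate of the linear subspace $T\subseteq\Rbb^n$. Let $F,F'$ be affine maps of $\Rbb^n$ with linear parts $L,L'$, and let $a\le b$ be integers such that, for every $v\in T$,
\begin{equation}\label{transverse}
\min\{\abs{Lv},\abs{L'v}\}\ge2^{-b}\abs{v},\qquad
\max\{\abs{Lv},\abs{L'v}\}\ge2^{a}\abs{v}.
\end{equation}
Then
\[
\limsup_{K\to\infty}\frac1K\sum_{k=1}^K\bigl(2H_k(Y)-H_k(FY)-H_k(F'Y)\bigr)\le n(b-a)+3C.
\]
\end{lemma}
\begin{proof}
Fix $k$ and set $U=\floor{2^kFY}$, $U'=\floor{2^kF'Y}$, $W=\floor{2^{k-b}Y}$. By~\eqref{transverse}, $Y$ is a $2^b$-Lipschitz function of $FY$, a $2^b$-Lipschitz function of $F'Y$, and a $2^{-a}$-Lipschitz function of the pair. By~\eqref{lipschitz}, each of $H(W|U)$, $H(W|U')$, $H(\floor{2^{k+a}Y}\,|\,U,U')$ is at most $C$. The submodularity of entropy now gives
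\begin{align*}
H(U)+H(U')+2C&\ge H(U,W)+H(U',W)\\
&\ge H(U,U',W)+H(W)\\
&\ge H_{k+a}(Y)-C+H_{k-b}(Y).
\end{align*}
So the $k$-th summand in the statement is at most $2H_k(Y)-H_{k+a}(Y)-H_{k-b}(Y)+3C$.

Let $d_K=\bigl(H_K(Y)-H_0(Y)\bigr)/K\in[0,n]$. By~\eqref{increments} and telescoping, for every fixed $j\in\Zbb$ we have
\[
\frac1K\sum_{k=1}^K\bigl(H_{k+j}(Y)-H_k(Y)\bigr)=jd_K+O(1/K).
\]
Taking $j=a$ and $j=-b$, we bound the mean in the statement by $(b-a)d_K+3C+O(1/K)$.
\end{proof}

For the rest of this section let $p$ be a probability with finite support $S$ on the group of $\Zbb$-homeomorphisms of $X$, and let $\nu$ be $p$-stationary. For a word $w=(g_1,\dots,g_N)\in S^N$ we write $p(w)=\prod_jp(g_j)$ and $wx=g_N\cdots g_1x$. Let $\xi$ have law $\nu$, and let $\gamma_1,\gamma_2,\dots$ have law $p$, all of them being independent. Set $\omega_N=(\gamma_1,\dots,\gamma_N)$ and $\xi_N=\omega_N\xi$. By stationarity every $\xi_N$ has law $\nu$. The \textsl{Furstenberg entropy} of $\nu$ is
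\[
h=H(\gamma_1)-H(\gamma_1|\xi_1)\ge0.
\]
For a Borel set $B$ with $\nu(B)>0$, we let $\xi^B$ be $\xi$ conditioned to lie in $B$. Parts (i) and (ii) of the following lemma are classical~\cite{kv}; we include the short proofs.

\begin{lemma}\label{entropy}
Let $N\ge1$.
\begin{itemize}
\item[(i)] We have $h=0$ iff $g_*\nu=\nu$ for every $g\in S$.
\item[(ii)] We have $Nh\le\int_XH(\omega_Nx)\,d\nu(x)$.
\item[(iii)] For every finite Borel partition $\mathcal B$ of $X$, null atoms being omitted,
\[
Nh=\lim_{k\to\infty}\sum_{B\in\mathcal B}\sum_{w\in S^N}\nu(B)p(w)\bigl(H_k(\xi^B)-H_k(w\xi^B)\bigr).
\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The equality $h=0$ means that $\gamma_1$ and $\xi_1$ are independent, and the law of $\xi_1$ given $\gamma_1=g$ is $g_*\nu$.

(ii) Given $\gamma_{j+1},\dots,\gamma_N$, which are independent of $(\gamma_j,\xi_j)$, the points $\xi_N$ and $\xi_j$ determine each other. Hence
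\[
H(\omega_N|\xi_N)=\sum_{j=1}^NH(\gamma_j|\gamma_{j+1},\dots,\gamma_N,\xi_N)=\sum_{j=1}^NH(\gamma_j|\xi_j)=NH(\gamma_1|\xi_1),
\]
that is,
\begin{equation}\label{additive}
Nh=H(\omega_N)-H(\omega_N|\xi_N).
\end{equation}
The right-hand side is at most $H(\omega_N)-H(\omega_N|\xi,\xi_N)$. As $\omega_N$ is independent of $\xi$, this is the integral over $x$ of $H(\omega_N)-H(\omega_N|\omega_Nx)=H(\omega_Nx)$.

(iii) By martingale convergence, $H(\omega_N|\floor{2^k\xi_N})$ tends to $H(\omega_N|\xi_N)$. So~\eqref{additive} and the symmetry of mutual information yield
\[
Nh=\lim_{k\to\infty}\Bigl(H_k(\xi)-\sum_{w\in S^N}p(w)H_k(w\xi)\Bigr).
\]
Let $\beta$ be the atom of $\mathcal B$ that contains $\xi$. For every word $w$, the empty one included,
\[
H_k(w\xi)=\sum_{B\in\mathcal B}\nu(B)H_k(w\xi^B)+H(\beta)-H\bigl(\beta\bigm|\floor{2^kw\xi}\bigr).
\]
The last term tends to $0$, because $w\xi$ determines $\xi$. Upon substitution the terms $H(\beta)$ cancel.
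\end{proof}

\section{The main result}

\begin{theorem}\label{main}
Let $X\subseteq[0,1]^n$ be closed, and let $p$ be a probability with finite support $S$ on the group of $\Zbb$-homeomorphisms of $X$. Let $\nu$ be a $p$-stationary probability such that $\nu$-almost every point has rank at most $2$. Then $g_*\nu=\nu$ for every $g\in S$.

In particular, if $X$ is contained in a rational polyhedron of dimension at most $2$, then every $p$-stationary probability is invariant under $S$.
\end{theorem}
\begin{proof}
Let $\Pbb$ be the law of $\omega=(\gamma_1,\gamma_2,\dots)$, and let
\[
\Phi(\omega,x)=\bigl((\gamma_2,\gamma_3,\dots),\gamma_1x\bigr).
\]
This map preserves $\Pbb\times\nu$. Every stationary measure is an integral of stationary measures for which $\Phi$ is ergodic~\cite[Chapter~5]{viana}, and almost all components of $\nu$ inherit our hypothesis. We may thus assume that $\Phi$ is ergodic. The rank is then almost everywhere equal to a constant $r\le2$. By Lemma~\ref{entropy}(i) we must prove that $h=0$.

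Suppose for the moment that $r=2$, and write $D_N=D_x\omega_N$. By Lemma~\ref{derivative} this is a cocycle over $\Phi$ of isomorphisms between euclidean planes, and $D_1$ and $D_1^{-1}$ are bounded. The Oseledets theorem~\cite[Chapter~4]{viana} provides numbers $\lambda_1\ge\lambda_2$ such that, almost everywhere,
\[
N^{-1}\log\norm{D_N}\to\lambda_1,\qquad N^{-1}\log\norm{D_N^{-1}}\to-\lambda_2.
\]
If $\lambda_1>\lambda_2$ it also provides a measurable \textsl{stable line} $E(\omega,x)\subset T_x$, with $D_1E(\omega,x)=E(\Phi(\omega,x))$, such that $N^{-1}\log\abs{D_Nv}$ tends to $\lambda_2$ for $0\ne v\in E(\omega,x)$, and to $\lambda_1$ for $v\notin E(\omega,x)$.

Since $D_N$ is an isomorphism of lattices, $\abs{\det D_N}$ is the covolume of $\Lambda_{\omega_Nx}$ divided by that of $\Lambda_x$. Under $\Pbb\times\nu$ the law of the numerator does not depend on $N$. Hence $N^{-1}\log\abs{\det D_N}$ tends to $0$ in probability, and we can write $\lambda_1=\lambda\ge0$, $\lambda_2=-\lambda$.

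If $\lambda>0$, let $\eta_x$ be the law of $E(\omega,x)$ for fixed $x$, and let $\Omega$ be the set of pairs $(\omega,x)$ such that $E(\omega,x)$ is an atom of $\eta_x$. By equivariance,
\[
\eta_x\bigl(\{E(\omega,x)\}\bigr)\ge p(\gamma_1)\,\eta_{\gamma_1x}\bigl(\{E(\Phi(\omega,x))\}\bigr)
\]
almost everywhere. So $\Phi^{-1}\Omega\subseteq\Omega$ modulo a nullset, and $\Omega$ has measure $0$ or $1$. In other words, either almost every $\eta_x$ is purely atomic, or almost every $\eta_x$ is atomless. The two cases below are therefore exhaustive.

In both of them we fix $\eps>0$ and a finite set $\mathcal A$ of rational subspaces of dimension $r$ such that $\nu\{x:A_x\notin\mathcal A\}\le\eps$.

\smallskip
\emph{Case 1: $r\le1$; or $r=2$ and $\lambda=0$; or $r=2$, $\lambda>0$ and almost every $\eta_x$ is purely atomic.}
Let $\pi_N(x)=\Pbb(A_{\omega_Nx}\notin\mathcal A)$. By stationarity $\int\pi_N\,d\nu\le\eps$. If $r=2$, then for almost every $x$ there is a finite set $V_x\subset T_x$ of unit vectors such that, for all large $N$, with probability at least $1-\eps$ we have
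\[
\norm{D_N}\le2^{(\lambda+\eps)N}\quad\text{and}\quad\abs{D_Nv}\le2^{(-\lambda+\eps)N}\text{ for some }v\in V_x.
\]
Indeed, if $\lambda=0$ any single vector will do. If $\lambda>0$ we take vectors spanning finitely many atoms of $\eta_x$ of total mass greater than $1-\eps$.

We apply Lemma~\ref{count} to each $A\in\mathcal A$ and, if $r=2$, to each $v\in V_x$, with $st=2^{2\eps N}$. Whatever $r$ is, we obtain for almost every $x$ a constant $c_x\ge1$ with the following property. For all large $N$, outside an event of probability at most $\eps+\pi_N(x)$, the point $\omega_Nx$ takes at most $c_x2^{4\eps N}$ values. It takes at most $\abs{S}^N$ values altogether. Conditioning on whether the event occurs, we get
\[
H(\omega_Nx)\le1+\log c_x+4\eps N+\bigl(\eps+\pi_N(x)\bigr)N\log\abs{S}.
\]
The functions $x\mapsto N^{-1}H(\omega_Nx)-\pi_N(x)\log\abs S$ are measurable and uniformly bounded, and their upper limit is almost everywhere at most $4\eps+\eps\log\abs S$. Fatou's lemma and Lemma~\ref{entropy}(ii) give $h\le\eps(4+2\log\abs S)$. As $\eps$ is arbitrary, $h=0$.

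\smallskip
\emph{Case 2: $r=2$, $\lambda>0$ and almost every $\eta_x$ is atomless.}
Let $\omega'$ be an independent copy of $\omega$, and write $D'_N=D_x\omega'_N$. For almost every $(\omega,\omega',x)$ the lines $E(\omega,x)$ and $E(\omega',x)$ are distinct. Let $z,z'$ be unit vectors spanning them, and set
\[
a=\floor{(\lambda-\eps)N},\qquad b=\lceil(\lambda+\eps)N\rceil.
\]
We claim that $D_N$ and $D'_N$ satisfy~\eqref{transverse} on $T_x$ for all large $N$. The first inequality follows from the growth rate of the norms of their inverses. For the second, write $v=tz+t'z'$. If $\abs{t'}\ge\abs t$, then $\abs{t'}\ge\abs v/2$ and, for large $N$,
\[
\abs{D_Nv}\ge\tfrac12\abs v\bigl(\abs{D_Nz'}-\abs{D_Nz}\bigr)\ge2^a\abs v,
\]
because $\abs{D_Nz'}=2^{\lambda N+o(N)}$ and $\abs{D_Nz}\to0$. The threshold for $N$ does not depend on $v$. If $\abs t\ge\abs{t'}$ the same holds for $D'_N$, and the claim is proved.

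Take $N$ so large that~\eqref{transverse} fails only on a set of triples $(\omega,\omega',x)$ of measure at most $\eps$. Let $B_0=\{x\in X:A_x\notin\mathcal A\}$. Split $X\setminus B_0$ into finitely many Borel sets $B$, in such a way that on each of them $A_x$ is constant and every $w\in S^N$ agrees with a single integer affine map. Together with $B_0$ these sets form a partition $\mathcal B$. Adding the identity in Lemma~\ref{entropy}(iii) to itself and passing to Ces\`aro means, we obtain
\begin{equation}\label{doubled}
2Nh=\lim_{K\to\infty}\sum_{B,w,w'}\nu(B)p(w)p(w')\,\Delta_K(B,w,w'),
\end{equation}
where
\[
\Delta_K(B,w,w')=\frac1K\sum_{k=1}^K\bigl(2H_k(\xi^B)-H_k(w\xi^B)-H_k(w'\xi^B)\bigr).
\]

On each $B\ne B_0$ the derivatives $D_xw$ and $D_xw'$ are constant. Call $(B,w,w')$ \textsl{good} if $B\ne B_0$ and these derivatives satisfy~\eqref{transverse}. For a good triple $\xi^B$ takes values in one plane, on which Lemma~\ref{two} applies. So
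\[
\limsup_{K\to\infty}\Delta_K(B,w,w')\le n(2\eps N+2)+3C.
\]
The remaining triples have total weight at most $2\eps$ in~\eqref{doubled}. Let $\kappa\ge0$ be an integer such that $g^{-1}$ is $2^\kappa$-Lipschitz for every $g\in S$. By~\eqref{increments} and~\eqref{lipschitz}, for all $B$ and $w$ we have
\[
H_k(\xi^B)\le H_{k-\kappa N}(\xi^B)+n\kappa N\le H_k(w\xi^B)+C+n\kappa N.
\]
Thus $\Delta_K\le2(n\kappa N+C)$ for every triple. The sum in~\eqref{doubled} being finite, we conclude that
\[
2Nh\le n(2\eps N+2)+3C+4\eps(n\kappa N+C)
\]
for all large $N$. Hence $h\le\eps n(1+2\kappa)$, and again $h=0$.
\end{proof}

\begin{corollary}\label{haar}
Let $(G,u)$ be a finitely generated unital $\ell$-group all of whose extremal states have rank at most $2$. Let $\Sigma$ be any subgroup of $\Aut(G,u)$. Then every nonempty closed convex $\Sigma$-invariant set of states contains a state fixed by $\Sigma$. In particular, $(G,u)$ has an invariant state. The hypothesis holds in each of the following cases:
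\begin{itemize}
\item[(a)] the MV-algebra $\Gamma(G,u)$ is generated by two elements;
\item[(b)] the $\ell$-group $G$ is generated by three elements, $u$ being arbitrary;
\item[(c)] $(G,u)$ is a quotient of $(M(P),\one)$, for a rational polyhedron $P$ of dimension at most $2$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $\mathcal K$ be such a set of states; it is compact. For a finite nonempty $S\subseteq\Sigma$, the map $m\mapsto\abs S^{-1}\sum_{\sigma\in S}m\circ\sigma$ is a continuous affine selfmap of $\mathcal K$. Any limit point of the Ces\`aro means of one of its orbits is a fixed point. By Lemma~\ref{dictionary} this fixed point is a stationary measure, and by Theorem~\ref{main} it is fixed by every $\sigma\in S$. The closed sets $\{m\in\mathcal K:m\circ\sigma=m\}$, for $\sigma\in\Sigma$, thus have the finite intersection property, and so have a common element.

In cases (a) and (b), each $e[G]$ is a subgroup of $\Rbb$ that contains $\Zbb$ and is generated by three elements. In case (c), each point of $X\subseteq P$ lies in a rational subspace of dimension at most $2$.
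\end{proof}

Tracial states on a unital AF algebra correspond bijectively and equivariantly to states on its $K_0$-group. So every such algebra whose $K_0$-group is as in Corollary~\ref{haar} has a tracial state fixed by all automorphisms.

\section{Three generators}

We first record a way of building $\Zbb$-homeomorphisms. Let $c,d\in\Zbb$ with $d>0$, and suppose that $x_1\ne c/d$ on $X$. For large $k$ the characteristic function of $X\cap\{x_1>c/d\}$ equals $0\vee\bigl(\one\wedge k(dx_1-c)\bigr)$, and so belongs to $M(X)$. If $f$ and a characteristic function $\chi$ belong to $M(X)$, then so does $f\chi$, which equals $(f\wedge k\chi)\vee(-k\chi)$ for large $k$. Therefore:
\begin{itemize}
\item[$(*)$] if finitely many hyperplanes $\{x_1=c/d\}$ that miss $X$ cut it into pieces, then every function that agrees on each piece with an element of $M(X)$ belongs to $M(X)$.
\end{itemize}

Let $\tau=(\sqrt5-1)/2$. Then $\tau^2=1-\tau$, and $\tau$ is a unit of the ring $\Zbb[\tau]=\Zbb+\Zbb\tau$.

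\begin{theorem}\label{three}
There is a semisimple MV-algebra with three generators that has no invariant state. More precisely, it has an automorphism of order $2$ and one of order $3$ that fix no common state.
\end{theorem}
\begin{proof}
The maps $f_0(s)=\tau^2s$ and $f_1(s)=\tau^2s+\tau$ send $[0,1]$ onto the disjoint intervals $[0,\tau^2]$ and $[\tau,1]$. Let $K=f_0[K]\cup f_1[K]$ be their attractor, a Cantor set, and let
\[
X=\{(s,\tau s,\tau):s\in K\}\subset[0,1]^3.
\]
Our algebra is $\Gamma(M(X),\one)$. We use $s$ as a coordinate on $X$. If $\alpha=\alpha_0+\alpha_1\tau$ and $\beta=\beta_0+\beta_1\tau$ are in $\Zbb[\tau]$, then on $X$ we have
\begin{equation}\label{golden}
\alpha s+\beta=\alpha_0x_1+\alpha_1x_2+\beta_1x_3+\beta_0\in M(X).
\end{equation}

Set $f_{10}=f_1f_0$, $f_{11}=f_1f_1$, and $K_i=f_i[K]$ for $i\in\{0,1,10,11\}$. The numbers $1/2$ and $4/5$ are not in $K$, and cut it into $K_0$, $K_{10}$, $K_{11}$. The map $f_jf_i^{-1}$ sends $K_i$ onto $K_j$ and has the form $s\mapsto\alpha s+\beta$, with $\alpha,\beta\in\Zbb[\tau]$. Using these maps, let $g$ exchange $K_0$ and $K_1$, and let $g'$ permute $K_0$, $K_{10}$, $K_{11}$ cyclically. Then $g$ and $g'$ are homeomorphisms of $X$ of order $2$ and $3$. On each piece their coordinates are $\alpha s+\beta$, $\tau\alpha s+\tau\beta$ and $\tau$. By~\eqref{golden} and $(*)$, they are $\Zbb$-homeomorphisms.

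A probability invariant under $g$ gives $K_0$ mass $1/2$, while one invariant under $g'$ gives it mass $1/3$. We conclude by Lemma~\ref{dictionary}.
\end{proof}

\begin{remark}
All points of the above set have rank at most $3$, so the bound on the rank in Theorem~\ref{main} and in Corollary~\ref{haar} is optimal. Note also that $X$ lies in the irrational plane $\{x_3=\tau\}$. In that plane the pieces of $g$ and $g'$ are area-preserving affine maps, with integer linear parts and constant terms in $\Zbb[\tau]^2$. So Theorem~\ref{main} would be false if we only required the linear parts to be integral.
\end{remark}

\begin{example}
Unlike the state in~\cite{mundici08}, the one given by Corollary~\ref{haar} cannot always be taken \textsl{faithful}, i.e., positive on all nonzero positive elements. Let
\[
X=\{(0,0)\}\cup\{(\tau^k,\tau^{k+1}):k\ge0\}.
\]
The map $(x_1,x_2)\mapsto(x_2,x_1-x_2)$ has an integer inverse and sends each isolated point of $X$ to the next one. By $(*)$, any transposition of isolated points is a $\Zbb$-homeomorphism. An invariant probability must give all these points the same mass, which is then $0$. The only invariant state of $M(X)$ is therefore the evaluation at the origin, and it vanishes on $x_1$.
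\end{example}

\section{Thick spectra}

With three or more generators invariant states may be missing, but only when $X$ is thin. Let $X_\rho$ be the open $\rho$-neighborhood of $X$ in $\Rbb^n$, and let $V(\rho)$ be its volume. The \textsl{upper box dimension} of $X$ is
\[
n-\liminf_{\rho\to0}\frac{\log V(\rho)}{\log\rho}.
\]
It may equal $n$ for a Lebesgue nullset without rational points.

\begin{theorem}\label{thick}
Let $(G,u)$ be finitely generated, and let $X\subseteq[0,1]^n$ be as in Lemma~\ref{dictionary}. If $X$ has upper box dimension $n$, then $(G,u)$ has an invariant state.
\end{theorem}
\begin{proof}
We show that suitable neighborhoods of $X$ behave as F\o lner sets. Fix an integer $j\ge2$. The sequence $v(k)=-\log V(j^{-k})$ is nondecreasing, and by hypothesis $\liminf v(k)/k=0$. Given $\eps>0$, there are thus arbitrarily large $l$ with $-\eps l\le v(l)\le v(2l)\le\eps l$. For some $l\le k<2l$ we then have $v(k+1)-v(k)\le2\eps$ and $v(k)\le\eps k$. Taking $\eps$ small and $\rho_j=j^{-k}$, we get
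\begin{equation}\label{folner}
\rho_j\le1/j,\qquad V(\rho_j/j)\ge(1-1/j)V(\rho_j),\qquad V(\rho_j)\ge\sqrt{\rho_j}.
\end{equation}
Let $\nu_j$ be the normalized Lebesgue measure on $X_{\rho_j}$. Let $\nu$ be a weak limit point of the sequence $(\nu_j)$; it is a probability on $X$.

Let $g$ be a $\Zbb$-homeomorphism of $X$. The terms defining the coordinates of $g$ and $g^{-1}$ extend them to Lipschitz piecewise-affine maps $F,F'$ of $\Rbb^n$, with integer coefficients. The set $P=\{y\in[-1,2]^n:F'Fy=y\}$ is a finite union of polytopes and contains $X$. On $P$ the map $F$ is injective. It preserves volume there, since each of its $n$-dimensional affine pieces has an integer inverse.

Every point of $X_\rho\setminus P$ is within $\rho$ of the boundary of $P$, so this set has volume $O(\rho)$. By~\eqref{folner}, the set $B_j=X_{\rho_j/j}\cap P$ satisfies $\nu_j(B_j)\to1$. Once $j$ exceeds the Lipschitz constant of $F$, we have $F[B_j]\subseteq X_{\rho_j}$. The image under $F$ of the restriction of $\nu_j$ to $B_j$ is then dominated by $\nu_j$. Hence $F_*\nu_j-\nu_j$ tends to $0$ in total variation. As $F$ is continuous, $g_*\nu=F_*\nu=\nu$.
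\end{proof}

The difference between two and three generators can be traced to Lemma~\ref{count}. In a rational plane, an integer map that shrinks a prescribed line at the fastest rate its norm allows is almost determined by that norm. A random walk that keeps shrinking the same line therefore has only subexponentially many positions available. In Theorem~\ref{three} the constant third coordinate makes translations along the shrinking line into integer maps, and the compositions of $N$ maps chosen among $f_0$ and $f_1$ send a point to $2^N$ different places. We do not know how to characterize, among the algebras having extremal states of rank $3$ or more, those that have an invariant state.

\end{document}
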